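\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\nabla\!\cdot\!}
\newcommand{\IR}{\mathbb R}
\newcommand{\mesh}{\mathcal T}
\newcommand{\class}{\mathfrak M}
\newcommand{\pol}{\mathcal P}

\begin{document}

\title[Robust solvers for grad-div stabilization]{A degree threshold for robust solvers for grad-div stabilized Stokes elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the velocity block of a grad-div stabilized Taylor--Hood discretization can be solved at nearly linear cost, uniformly in the stabilization parameter $\gamma$. For quadratic and cubic velocities, we prove that this task is at least as hard as solving dense linear systems. Every $n\times n$ system is encoded in a shape-regular, quasi-uniform mesh of a perforated polygon with $\mathcal O(n^2)$ triangles. One application of any preconditioner that improves the trivial bound $\mathcal O(\gamma)$ by a power of $\gamma$ solves the encoded system. For every degree at least four, we construct a robust preconditioner of nearly linear cost on the same class of meshes.
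\\[1ex] \noindent \textsc{Keywords.}
Augmented Lagrangian, computational complexity, grad-div stabilization, preconditioning, Taylor--Hood element.
\end{abstract}

\maketitle

\section{Introduction}

Grad-div stabilization is a standard ingredient of finite element methods for incompressible flow. It adds the term $\gamma(\Div u,\Div v)$ to the momentum equation and goes back to Franca and Hughes \cite{FH88}. Olshanskii and Reusken \cite{OR04} showed that it reduces the influence of the pressure on the velocity error. Case et al.\ \cite{CELR11} proved that, on suitable meshes, the stabilized Taylor--Hood velocity tends to the pointwise divergence-free Scott--Vogelius velocity as $\gamma\to\infty$. The same term occurs in augmented Lagrangian and iterated penalty methods \cite{FG83,HR13,FNPS26}, where a large $\gamma$ accelerates the outer iteration.

The price is a velocity block whose condition number grows with $\gamma$. Sch\"oberl \cite{Sch99} constructed a multigrid method that is robust in $\gamma$ for a penalty involving a projection of the divergence. Benzi and Olshanskii \cite{BO06} carried this approach over to the Oseen problem, and Lee et al.\ \cite{LWXZ07} gave an abstract theory based on local decompositions of the kernel of the penalty. For the divergence itself, robust multigrid methods are available in the plane for degree at least four \cite{LWC09} and on meshes made of macro elements \cite{FMSW22}; see also the discussion in \cite{FMS24}. These results do not cover quadratic and cubic velocities on general meshes, which are the Taylor--Hood elements in most common use. Hierarchical LU factorizations have been proposed for grad-div stabilized systems \cite{BL12}. To our knowledge, however, the only general bound that is uniform in $\gamma$ comes from direct elimination. Nested dissection needs $N^{\omega/2+o(1)}$ operations on $N$ triangles, where $\omega$ is the exponent of matrix multiplication \cite{LRT79,AY13}. It has been open whether a robust solver of nearly linear cost exists for these elements.

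Questions of this kind can be answered by reductions. Kyng and Zhang \cite{KZ20} showed that truss stiffness matrices and two-commodity Laplacians are as hard to solve as general sparse matrices, and Ding et al.\ \cite{DKPZ22} did the same for Laplacians of simplicial complexes. We take from these works the idea of simulating elementary equations by small pieces of a structured matrix. Their instances have freely chosen weights, geometry or connectivity. Here, the coefficients are constant and the matrix has to come from a well-shaped planar triangulation.

In this paper, we consider shape-regular, quasi-uniform meshes in which every triangle is a bounded number of layers away from the no-slip boundary, and we prove three results.
\begin{itemize}
\item For degrees two and three, a solver with cost $N^{\alpha}$, up to powers of $\log\gamma$, solves every dense $n\times n$ system at cost $n^{2\alpha}$, up to logarithms (Theorem \ref{TH:main} and Corollary \ref{COR:cost}). The same holds for any preconditioner with condition number $\mathcal O(\gamma^{1-\delta})$, $\delta>0$. Thus, the exponent of nested dissection is optimal unless dense systems can be solved faster than matrices can be multiplied.
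\item For the same degrees, well-separated blocks of the inverse can have numerical rank of order $\sqrt N$ (Theorem \ref{TH:rank}). This statement needs no assumption from complexity theory.
\item For every degree at least four, there is a preconditioner of nearly linear cost whose condition number is independent of $N$ and $\gamma$ (Theorem \ref{TH:high}). No condition on singular vertices is required.
\end{itemize}
The domains in our reduction have many holes. The third result applies to the very same meshes, so the holes alone do not cause the difficulty.

We proceed in the following order. Section \ref{SEC:problem} fixes the problem and the notation. In Section \ref{SEC:patch}, we exhibit patches of three and seven triangles on which incompressibility forces a prescribed ratio of two fluxes. Section \ref{SEC:mesh} assembles a mesh from these patches, and Section \ref{SEC:stream} relates its velocity space to a given linear system. The main result follows in Section \ref{SEC:main}. We treat higher degrees in Section \ref{SEC:high} and end with brief conclusions.

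\section{Description of the problem}\label{SEC:problem}

\subsection{Grad-div stabilization}

Let $\Omega\subset\IR^2$ be a bounded domain whose boundary consists of finitely many disjoint simple closed polygonal curves. Let $\mesh$ be a conforming triangulation of $\Omega$ with $N$ triangles. For a fixed degree $k\ge2$, we set
\[
 V_k=\{v\in[H^1_0(\Omega)]^2 : v|_T\in[\pol_k(T)]^2 \text{ for all } T\in\mesh\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|_0$ for the scalar product and norm of $L^2$, and $|\cdot|$ for the Euclidean norm. For $\gamma\ge2$, let
\[
 A_\gamma(u,v)=(\nabla u,\nabla v)+\gamma(\Div u,\Div v),\qquad \|v\|_\gamma^2=A_\gamma(v,v).
\]
The matrix of this form in the Lagrange basis is also denoted by $A_\gamma$. Given a linear functional $f$ on $V_k$, the velocity problem asks for $u\in V_k$ with
\begin{equation}\label{EQ:block}
 A_\gamma(u,v)=f(v)\qquad\forall v\in V_k.
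\end{equation}
Given also a finite element pressure space $Q$, the stabilized Stokes problem asks for $(u_Q,\pi)\in V_k\times Q$ with
\begin{equation}\label{EQ:stokes}
 A_\gamma(u_Q,v)-(\pi,\Div v)=f(v),\quad(\Div u_Q,\mu)=0\qquad\forall (v,\mu)\in V_k\times Q.
\end{equation}
Continuous pressures of degree $k-1$ give the Taylor--Hood element, and $Q=\Div V_k$ gives the Scott--Vogelius element. The velocity $u_Q$ exists and is unique for every choice of $Q$. Throughout, cost means the number of arithmetic operations.

\subsection{Meshes and notation}

The form $A_\gamma$ is invariant under dilations of the plane, so we scale the mesh size to be of order one. For $\sigma\ge1$, we say that $\mesh$ belongs to $\class(\sigma)$ if
\begin{enumerate}
\item all angles are at least $1/\sigma$ and all edge lengths lie in $[1/\sigma,\sigma]$;
\item every triangle is linked to a triangle with an edge on $\partial\Omega$ by a chain of at most $\sigma$ triangles in which consecutive members share an edge.
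\end{enumerate}
Constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $k$ and $\sigma$. Friedrichs' inequality on each chain and the inverse inequality give
\begin{equation}\label{EQ:friedrichs}
 \|\nabla v\|_0\simeq\|v\|_0\qquad\forall v\in V_k.
\end{equation}
Hence the eigenvalues of $A_\gamma$ are $\gtrsim1$ and $\lesssim\gamma$. This is the trivial bound $\mathcal O(\gamma)$ for the condition number.

Let $\xi\times\eta=\xi_1\eta_2-\xi_2\eta_1$. For an edge oriented from $a$ to $b$, we define the flux and the initial derivative of $v$ by
\begin{align*}
 F_v(a,b)&=\int_0^1(b-a)\times v(a+s(b-a))\,\mathrm ds,\\
 d_v(a,b)&=\tfrac{\mathrm d}{\mathrm ds}v(a+s(b-a))\big|_{s=0}.
\end{align*}
We drop the index $v$ when the field is clear. By Gauss' theorem, the fluxes along a simple closed edge path add up to plus or minus the integral of $\Div v$ over its interior, where $v$ is extended by zero outside $\Omega$.

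\subsection{Local identities}

Every $2\times2$ matrix $J$ satisfies $J\xi\times\eta+\xi\times J\eta=(\xi\times\eta)\operatorname{tr}J$. For a triangle $T$ with vertices $a,b,c$, this gives
\begin{equation}\label{EQ:corner}
\begin{aligned}
 D(a;b,c)&:=d(a,b)\times(c-a)+(b-a)\times d(a,c)\\
 &\phantom{:}=\big((b-a)\times(c-a)\big)\,(\Div v|_T)(a).
\end{aligned}
\end{equation}
In particular, $|D(a;b,c)|\lesssim\|\Div v\|_{0,T}$.

Suppose that $v$ has degree at most three on an edge and vanishes at both ends. Then it equals $s(1-s)[(1-s)d(a,b)+s\,d(b,a)]$ there, and therefore
\begin{equation}\label{EQ:flux}
 12F(a,b)=(b-a)\times\big(d(a,b)+d(b,a)\big).
\end{equation}
If the degree is two, then $d(a,b)=d(b,a)$.

To \emph{split} a triangle means to connect its vertices to its barycenter. A split triangle imposes no condition on its boundary data other than mass balance.

\begin{lemma}\label{LEM:split}
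Let $T$ be a triangle with angles at least $1/\sigma$. Let $g\colon\partial T\to\IR^2$ be continuous and of degree $k$ on each edge, with zero total flux. Then $g$ has a continuous, divergence-free extension $v$ that is piecewise of degree $k$ on the split of $T$, and $\|\nabla v\|_{0,T}\lesssim\max|g|$.
\end{lemma}
\begin{proof}
By \cite[Thm.\ 3.1]{GN18}, see also \cite{AQ92} for $k=2$, every piecewise polynomial of degree $k-1$ with zero mean on the split is the divergence of a continuous piecewise polynomial field $w$ of degree $k$ that vanishes on $\partial T$ and satisfies $\|\nabla w\|_{0,T}\lesssim\|\Div w\|_{0,T}$. Extend $g$ to $\tilde v\in[\pol_k(T)]^2$ by setting the interior Lagrange values to zero. Then $\Div\tilde v$ has zero mean. Choose $w$ with $\Div w=\Div\tilde v$ and set $v=\tilde v-w$.
\end{proof}

\section{Relations between fluxes on small patches}\label{SEC:patch}

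For $k\in\{2,3\}$ and $\rho\in[1/4,3/4]$, we define a patch $P_k(\rho)$ with three disjoint closed subsets $\Gamma_o,\Gamma_p,\Gamma_q$ of its boundary, which we call walls; see Figure \ref{FIG:patch}. In both cases $o=(0,0)$, and $\Gamma_o$ is the polygonal line $o'oo''$.
\begin{itemize}
\item The patch $P_2(\rho)$ consists of the triangles $oo'p$, $opq$, $oqo''$, where
\[
 o'=(-1,0),\quad o''=(0,-1),\quad p=(1,2),\quad q=(2,\rho).
\]
Its other walls are the points $\Gamma_p=\{p\}$ and $\Gamma_q=\{q\}$.
\item The patch $P_3(\rho)$ consists of the triangles $oo'p$, $opp'$, $op'q'$, $oq'q$, $oqo''$, $pp''o'$, $qq''o''$, where
\begin{align*}
 o'&=(-2,-1),& p&=(-2,0),& p'&=(0,1),& p''&=(-3,0),\\
 o''&=(-\rho,-2),& q&=(0,-2),& q'&=(1,0),& q''&=(0,-3).
\end{align*}
Its other walls are the polygonal lines $\Gamma_p=p'pp''$ and $\Gamma_q=q'qq''$.
\end{itemize}
Every vertex of a patch lies on exactly one wall. The cubic patch exploits collinear edges, whose special role is known from the theory of $C^1$ quartic splines \cite{APS87}.

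\begin{figure}
\begin{tikzpicture}[scale=1.05]
 \draw (-1,0)--(1,2)--(2,.5)--(0,-1);
 \draw (1,2)--(0,0)--(2,.5);
 \draw[line width=2pt] (-1,0)--(0,0)--(0,-1);
 \fill (1,2) circle (2.5pt); \fill (2,.5) circle (2.5pt);
 \node[below left] at (0,0) {$o$}; \node[left] at (-1,0) {$o'$};
 \node[below] at (0,-1) {$o''$}; \node[above] at (1,2) {$p$};
 \node[right] at (2,.5) {$q$};
 \begin{scope}[shift={(7.3,1.3)}]
  \draw (-3,0)--(-2,-1)--(-2,0)--(1,0)--(0,1)--(0,-2)--(-.5,-2)--(0,-3);
  \draw[line width=2pt] (-3,0)--(-2,0)--(0,1);
  \draw[line width=2pt] (0,-3)--(0,-2)--(1,0);
  \draw[line width=2pt] (-2,-1)--(0,0)--(-.5,-2);
  \node at (-.35,-.45) {$o$}; \node[below] at (-2,-1) {$o'$};
  \node[left] at (-.5,-2) {$o''$}; \node[above] at (-2,0) {$p$};
  \node[above] at (0,1) {$p'$}; \node[above] at (-3,0) {$p''$};
  \node[right] at (0,-2) {$q$}; \node[right] at (1,0) {$q'$};
  \node[right] at (0,-3) {$q''$};
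 \end{scope}
\end{tikzpicture}
\caption{The patches $P_2(1/2)$ and $P_3(1/2)$. Walls are bold.}\label{FIG:patch}
\end{figure}

A field on $P_k(\rho)$ is called \emph{admissible} if it is continuous, piecewise of degree $k$, and zero on the walls.

\begin{lemma}\label{LEM:ratio}
For all admissible fields $v$, we have
\[
 |F(o,q)-\rho F(o,p)|\lesssim\|\Div v\|_{0,P_k(\rho)}.
\]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to a term $\lesssim\|\Div v\|_{0,P_k(\rho)}$. All quantities \eqref{EQ:corner} are $\approx0$, and derivatives along wall edges vanish. Set $\xi=d(o,p)$ and $\eta=d(o,q)$.

Let $k=2$. The three corners at $o$ give
\begin{gather*}
 D(o;o',p)=-\xi_2,\qquad D(o;q,o'')=-\eta_1,\\
 D(o;p,q)=\rho\xi_1-2\xi_2+\eta_2-2\eta_1.
\end{gather*}
Thus $\xi_2\approx0$, $\eta_1\approx0$ and $\eta_2\approx-\rho\xi_1$. By \eqref{EQ:flux},
\[
 6F(o,p)=\xi_2-2\xi_1\approx-2\xi_1,\qquad 6F(o,q)=2\eta_2-\rho\eta_1\approx-2\rho\xi_1.
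\]

Let $k=3$. With $\alpha=d(p,o')$ and $\beta=d(p,o)$, the corners at $p$ give
\[
 D(p;p'',o')=-\alpha_2,\quad D(p;o',o)=\beta_1-2\alpha_2,\quad D(p;o,p')=\beta_1-2\beta_2.
\]
Hence $d(p,o)\approx0$. With $\alpha=d(q,o'')$ and $\beta=d(q,o)$, the corners at $q$ give
\[
 D(q;q'',o'')=\alpha_1,\quad D(q;o'',o)=2\alpha_1-\rho\beta_2,\quad D(q;o,q')=2\beta_1-\beta_2.
\]
Hence $d(q,o)\approx0$. Finally, with $\xi'=d(o,p')$ and $\eta'=d(o,q')$, the five corners at $o$ give
\begin{equation}\label{EQ:five}
\begin{gathered}
 D(o;o',p)=\xi_1-2\xi_2,\qquad D(o;p,p')=\xi_1-2\xi'_2,\\
 D(o;p',q')=-\xi'_2-\eta'_1,\\
 D(o;q',q)=\eta_2-2\eta'_1,\qquad D(o;q,o'')=\rho\eta_2-2\eta_1.
\end{gathered}
\end{equation}
The three middle ones imply $\eta_2\approx-\xi_1$. Using \eqref{EQ:flux} and the first and last ones, we obtain
\[
 12F(o,p)\approx-2\xi_2\approx-\xi_1,\qquad 12F(o,q)\approx2\eta_1\approx\rho\eta_2\approx-\rho\xi_1.\qedhere
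\]
\end{proof}

The next lemma shows that the patch imposes no further condition on the fluxes.

\begin{lemma}\label{LEM:patch_field}
Let $\psi_o,\psi_p,\psi_q\in\IR$ satisfy
\begin{equation}\label{EQ:relation}
 \psi_q=(1-\rho)\psi_o+\rho\psi_p,
\end{equation}
and let $\psi(a)$ be the number belonging to the wall that contains the vertex $a$. Then there is an admissible, divergence-free field $v$ with $F(a,b)=\psi(b)-\psi(a)$ on all edges of the patch and $\max|v|\lesssim|\psi_p-\psi_o|$.
\end{lemma}
\begin{proof}
By linearity, we may assume $\psi_o=0$, $\psi_p=1$, $\psi_q=\rho$. The field constructed below depends continuously on $\rho$, which gives the bound. We denote barycentric coordinates by $\lambda_a$.

Let $k=2$. With $\xi=(-3,0)$ and $\eta=(0,3\rho)$, we define
\[
 v=\begin{cases}\lambda_p(1-\lambda_p)\xi&\text{on }oo'p,\\
 \lambda_o\lambda_p\xi+\lambda_o\lambda_q\eta+\lambda_p\lambda_q\zeta&\text{on }opq,\\
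 \lambda_q(1-\lambda_q)\eta&\text{on }oqo''.\end{cases}
\]
This field is admissible for every $\zeta\in\IR^2$. It is divergence-free on the first and third triangle, where $\nabla\lambda_p\cdot\xi=0$ and $\nabla\lambda_q\cdot\eta=0$, respectively. On $opq$, its divergence is affine and vanishes at $o$, since $D(o;p,q)=0$. Its values at $p$ and $q$ are
\[
 \nabla\lambda_o\cdot\xi+\nabla\lambda_q\cdot\zeta\qquad\text{and}\qquad\nabla\lambda_o\cdot\eta+\nabla\lambda_p\cdot\zeta.
\]
Exactly one $\zeta$ makes both zero. We have $F(o,p)=1$ and $F(o,q)=\rho$, and Gauss' theorem yields the remaining fluxes.

Let $k=3$. We first choose all vectors $d(a,b)$ such that all quantities \eqref{EQ:corner} vanish and \eqref{EQ:flux} gives the required fluxes. Set $d(a,b)=0$ if the edge lies in a wall or if $a\in\{p,p'',q,q''\}$. At $o$, take
\[
 \xi=(-12,-6),\quad\xi'=(0,-6),\quad\eta'=(6,0),\quad\eta=(6\rho,12).
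\]
Then all expressions in \eqref{EQ:five} vanish, $F(o,p)=1$, and $F(o,q)=\rho$. Each of the four remaining vertices $a$ has three neighbors $b_0,b_1,b_2$, listed here starting with the wall edge:
\[
 o'\colon\ o,p,p'';\qquad o''\colon\ o,q,q'';\qquad p'\colon\ p,o,q';\qquad q'\colon\ q,o,p'.
\]
We choose $d(a,b_1)$ and then $d(a,b_2)$. The condition $D(a;b_{i-1},b_i)=0$ prescribes $(b_{i-1}-a)\times d(a,b_i)$. The flux condition prescribes $(b_i-a)\times d(a,b_i)$, since the derivative at the other end of the edge is already fixed. The only exception is the edge $p'q'$, where we let each end supply half of the flux. As $b_{i-1}-a$ and $b_i-a$ are linearly independent, the two conditions determine $d(a,b_i)$.

These data define cubic traces that vanish at the vertices. We extend them to cubic fields with value zero at the barycenters. On each triangle, the divergence is quadratic, vanishes at the vertices and has zero mean. It therefore equals $c_1\lambda_2\lambda_3+c_2\lambda_1\lambda_3+c_3\lambda_1\lambda_2$ with $c_1+c_2+c_3=0$. There is a $\zeta\in\IR^2$ with $\nabla\lambda_i\cdot\zeta=c_i$ for $i=1,2,3$. Subtracting $\lambda_1\lambda_2\lambda_3\zeta$ removes the divergence and preserves the traces.
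\end{proof}

\begin{remark}
Both lemmas hold on the image of a patch under a fixed similarity $\Phi$ with linear part $sO$, where $O$ is orthogonal. Indeed, the transformation $v\mapsto s^{-1}(\det O)\,Ov\circ\Phi^{-1}$ preserves fluxes and multiplies the divergence by a constant.
\end{remark}

\section{Construction of the mesh}\label{SEC:mesh}

The stream function of a divergence-free field in $V_k$ is constant on each hole of $\Omega$. We use these constants as variables. A patch whose walls lie on three holes imposes \eqref{EQ:relation} on them. In this section and the next two, $k\in\{2,3\}$.

\subsection{The reference cell}

\begin{lemma}\label{LEM:cell}
The square $[0,1]^2$ contains five disjoint closed simple polygons $O_l,O_t,O_r,O_b,O_c$, and its interior contains three disjoint similar copies of $P_k(1/2)$, with the following properties. The polygon $O_c$ lies in the open square. The polygons $O_l,O_t,O_r,O_b$ meet its boundary exactly in the middle third of the left, top, right and bottom side, respectively. Each patch meets the polygons exactly in its walls, and $(\Gamma_o,\Gamma_p,\Gamma_q)$ lie on
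\[
 (O_l,O_t,O_c),\qquad(O_l,O_b,O_c),\qquad(O_t,O_r,O_c)
\]
for the first, second and third patch, respectively.
\end{lemma}
\begin{proof}
Label the midpoints of the sides by $l,t,r,b$ and the center by $c$. Join $(1/4,3/4)$ to $l,t,c$, join $(1/4,1/4)$ to $l,b,c$, and join $(3/4,3/4)$ to $t,r,c$. These nine segments do not cross. Remove their parts in small discs around the three junctions, and place a small copy of the patch inside each disc. After a reflection, if necessary, its walls have the same cyclic order as the corresponding segments. They can then be joined to these segments by three disjoint polygonal arcs in the disc outside the patch.

For each label, the union of its segments, arcs and walls, together with the middle third of its side if it has one, is a polygonal tree. The five trees are disjoint. We obtain the polygons by thickening the trees slightly, inside the square and outside the patches, tapering at the ends of the walls and of the middle thirds.
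\end{proof}

We fix one such configuration. We complete the edges of the square, the polygons and the patches to a triangulation without adding vertices, and we discard the triangles inside the polygons. The remaining triangles are called macro triangles. Their vertices on the boundary of the square are the corners and the points of trisection, so that translated cells fit together.

Replacing the third patch by the corresponding copy of $P_k(\rho)$ moves one vertex, which lies in the open square. Hence there is a constant $\theta\in(0,1/4]$ such that, for $|\rho-1/2|\le\theta$, the polygons remain simple and disjoint and the triangulation remains valid, with uniform bounds on angles and edge lengths. The \emph{active cell} with parameter $\rho$ is obtained by splitting all macro triangles outside the three patches. The \emph{passive cell} is obtained by taking $\rho=1/2$ and splitting all macro triangles.

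\subsection{The mesh of a linear system}

Let $M\in[-1,1]^{n\times n}$ and $y\in[-1,1]^n$, and put $M_{i,n+1}=-y_i$. For $1\le i\le n$, we define
\[
 m_{ij}=\frac{\theta M_{ij}}{n+1},\qquad R_{ij}=1-\sum_{l=j+1}^{n+1}m_{il},\qquad\rho_{ij}=\frac{R_{ij}}{2R_{i,j-1}},
\]
where $1\le j\le n+1$, and also $j=0$ for $R_{ij}$. Then $3/4\le R_{ij}\le5/4$ and $|\rho_{ij}-1/2|=|m_{ij}|/(2R_{i,j-1})\le\theta$.

We arrange cells in rows $i=0,\dots,n+1$, counted from the top, and columns $j=1,\dots,n+1$, counted from the left. The cells in rows $0$ and $n+1$ are passive. Every other cell $(i,j)$ is active with parameter $\rho_{ij}$. The domain $\Omega$ is the open rectangle without all the polygons, and we denote its mesh by $\mesh(M,y)$.

Polygons that meet across a side of a cell form one hole, and those on the sides of the rectangle merge with the exterior. Thus $\Omega$ is connected and bounded by disjoint simple closed curves. The triangles of each cell are bounded in number and connected to a boundary edge within that cell. Consequently, $\mesh(M,y)\in\class(\sigma_0)$ for an absolute constant $\sigma_0$. The mesh has $N\simeq n^2$ triangles and can be generated at cost $\mathcal O(n^2)$.

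Suppose that a number is assigned to each hole, and zero to the exterior. We write $X_{ij}$ for the number on the hole between the cells $(i,j)$ and $(i+1,j)$, $Y_{ij}$ for that between $(i,j)$ and $(i,j+1)$, and $Z_{ij}$ for that in the center of $(i,j)$. In particular,
\begin{equation}\label{EQ:ends}
 Y_{i0}=Y_{i,n+1}=0.
\end{equation}
In an active cell, the three relations \eqref{EQ:relation} read
\[
 Z_{ij}=\tfrac12(Y_{i,j-1}+X_{i-1,j})=\tfrac12(Y_{i,j-1}+X_{ij})=(1-\rho_{ij})X_{i-1,j}+\rho_{ij}Y_{ij}.
\]
Since $R_{ij}-R_{i,j-1}=m_{ij}$, linear combinations with bounded coefficients turn them into the equivalent system
\begin{subequations}\label{EQ:cell}
\begin{align}
 Z_{ij}&=\tfrac12(Y_{i,j-1}+X_{i-1,j}),\label{EQ:cell_z}\\
 X_{ij}&=X_{i-1,j},\label{EQ:cell_x}\\
 R_{ij}Y_{ij}&=R_{i,j-1}Y_{i,j-1}+m_{ij}X_{i-1,j}.\label{EQ:cell_y}
\end{align}
\end{subequations}
That is, each column carries one unknown, and each row accumulates one equation. The cell is a weighted form of the classical crossing of two wires by three additions, see \cite{McC81}.

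\section{Some properties of the discrete stream function}\label{SEC:stream}

We fix a spanning tree of the edge graph of $\mesh(M,y)$ that contains all but one edge of each boundary curve. For $v\in V_k$, let $\psi_v$ be the function on the vertices that vanishes at one vertex of the outer boundary and satisfies $\psi_v(b)-\psi_v(a)=F_v(a,b)$ on all tree edges. It is constant on each boundary curve and zero on the outer one, so it defines numbers $X_{ij}(v)$, $Y_{ij}(v)$, $Z_{ij}(v)$. We set
\begin{equation}\label{EQ:readout}
 x(v)=\big(X_{01}(v),\dots,X_{0n}(v)\big)\in\IR^n,\qquad f(v)=X_{0,n+1}(v).
\end{equation}
Both $x(v)$ and the coefficient vector of $f$ can be computed at cost $\mathcal O(N)$. Since $f(v)$ is a sum of fluxes over distinct edges, the Cauchy--Schwarz inequality and \eqref{EQ:friedrichs} give
\begin{equation}\label{EQ:f_bound}
 |f(v)|\lesssim n\|\nabla v\|_0.
\end{equation}

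\begin{lemma}\label{LEM:residual}
For all $v\in V_k$, all edges $ab$, $0\le i\le n$ and $1\le j\le n+1$, we have
\begin{align}
 |\psi_v(b)-\psi_v(a)-F_v(a,b)|&\lesssim n\|\Div v\|_0,\label{EQ:defect}\\
 |X_{ij}(v)-X_{0j}(v)|&\lesssim n^2\|\Div v\|_0,\label{EQ:column}\\
 |Mx(v)-f(v)y|&\lesssim n^{7/2}\|\Div v\|_0.\label{EQ:residual}
\end{align}
\end{lemma}
\begin{proof}
An edge outside the tree forms a simple closed curve with a tree path. By Gauss' theorem, the left-hand side of \eqref{EQ:defect} is at most $\int_\Omega|\Div v|$. Since $|\Omega|\lesssim n^2$, this proves \eqref{EQ:defect}.

By \eqref{EQ:defect} and Lemma \ref{LEM:ratio}, the relation \eqref{EQ:relation} holds on each patch of an active cell up to an error $\lesssim n\|\Div v\|_0$. Hence so do the equations \eqref{EQ:cell}. Summing \eqref{EQ:cell_x} down a column gives \eqref{EQ:column}. Summing \eqref{EQ:cell_y} along a row and using \eqref{EQ:ends} gives
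\[
 \Big|\sum_{j=1}^{n+1}m_{ij}X_{i-1,j}(v)\Big|\lesssim n^2\|\Div v\|_0.
\]
As $\sum_j|m_{ij}|\le1$, we may replace $X_{i-1,j}(v)$ by $X_{0j}(v)$ in this estimate, by \eqref{EQ:column}. Multiplying by $(n+1)/\theta$, we see that each component of $Mx(v)-f(v)y$ is $\lesssim n^3\|\Div v\|_0$ in modulus. This implies \eqref{EQ:residual}.
\end{proof}

\begin{lemma}\label{LEM:exact}
Let $z\in\IR^{n+1}$ satisfy $\sum_{j=1}^{n+1}M_{ij}z_j=0$ for $1\le i\le n$. Then there is a $v_z\in V_k$ with
\[
 \Div v_z=0,\qquad X_{ij}(v_z)=z_j\ \text{ for all }i,j,\qquad\|\nabla v_z\|_0\lesssim\sqrt n\,|z|.
\]
\end{lemma}
\begin{proof}
Put $X_{ij}=z_j$. In the active rows, put $Y_{ij}=R_{ij}^{-1}\sum_{l\le j}m_{il}z_l$ and define $Z_{ij}$ by \eqref{EQ:cell_z}. Then \eqref{EQ:ends} and \eqref{EQ:cell} hold, and $|Y_{ij}|\lesssim|z|/\sqrt n$. We assign zero to all other holes.

Let $\psi$ be the function on the vertices of the macro triangles that takes these values on the holes and vanishes at all other vertices. Each hole has a bounded number of vertices, so that
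\begin{equation}\label{EQ:psi_sum}
 \sum_a\psi(a)^2\lesssim n|z|^2.
\end{equation}
On the patches of the active cells, we define $v_z$ by Lemma \ref{LEM:patch_field}. On every macro edge $ab$ that does not belong to one of these patches, we set
\[
 v_z(a+s(b-a))=6s(1-s)\,\big(\psi(b)-\psi(a)\big)\,\frac{(b-a)^\perp}{|b-a|^2},
\]
where $\xi^\perp=(-\xi_2,\xi_1)$. The resulting traces vanish at all macro vertices and on $\partial\Omega$, and their flux is $\psi(b)-\psi(a)$ on every macro edge. Thus each split macro triangle has zero total flux, and Lemma \ref{LEM:split} extends $v_z$ to it.

We obtain a divergence-free element of $V_k$, and \eqref{EQ:psi_sum} bounds its gradient. By \eqref{EQ:defect}, we have $\psi_{v_z}=\psi$ on the macro vertices.
\end{proof}

\section{Reduction and main result}\label{SEC:main}

\subsection{Solvers and preconditioners}

We can now show that a rough solution of the finite element problem yields an accurate solution of the dense system.

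\begin{theorem}\label{TH:main}
Let $k\in\{2,3\}$, $M\in[-1,1]^{n\times n}$, $y\in[-1,1]^n$ and $\kappa\ge1$. Assume that $Mx=y$ has a solution with $|x|\le\kappa$. Consider the mesh $\mesh(M,y)$ and the load $f$ from \eqref{EQ:readout}. Let $v\in V_k$ satisfy one of the following conditions.
\begin{enumerate}
\item[(a)] We have $\|u-v\|_\gamma\le\frac12\|u\|_\gamma$, where $u$ solves \eqref{EQ:block}.
\item[(b)] We have $v=Bf$, where $B$ is symmetric positive definite and the ratio of the extreme eigenvalues of $BA_\gamma$ is at most $K$.
\item[(c)] We have $\|u_Q-v\|_\gamma\le c_0n^{-3/2}\kappa^{-1}\|u_Q\|_\gamma$, where $u_Q$ solves \eqref{EQ:stokes} for any pressure space and $c_0>0$ is a sufficiently small absolute constant.
\end{enumerate}
Then $f(v)>0$, and $\tilde x=x(v)/f(v)$ satisfies
\begin{equation}\label{EQ:main}
 |M\tilde x-y|\lesssim n^4\kappa\sqrt{K/\gamma},
\end{equation}
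where $K=1$ in the cases \textup{(a)} and \textup{(c)}.
\end{theorem}
\begin{proof}
If $f(v)>0$, then \eqref{EQ:residual} gives $|M\tilde x-y|\lesssim n^{7/2}\gamma^{-1/2}\|v\|_\gamma/f(v)$. It therefore suffices to prove
\begin{equation}\label{EQ:goal}
 0<\|v\|_\gamma\lesssim\kappa\sqrt{nK}\,f(v).
\end{equation}
Apply Lemma \ref{LEM:exact} with $z=(x,1)$. The field $v_z$ is divergence-free, $f(v_z)=1$, and $\|v_z\|_\gamma\lesssim\kappa\sqrt n$. Testing \eqref{EQ:block} and \eqref{EQ:stokes} with it, we find $A_\gamma(u,v_z)=A_\gamma(u_Q,v_z)=1$. Hence
\begin{equation}\label{EQ:lower}
 \|u\|_\gamma\gtrsim\frac1{\kappa\sqrt n},\qquad\|u_Q\|_\gamma\gtrsim\frac1{\kappa\sqrt n}.
\end{equation}

In case (a), we have $f(v)=A_\gamma(u,v)\ge\frac12\|u\|^2_\gamma$ and $\|v\|_\gamma\le\frac32\|u\|_\gamma$. Together with \eqref{EQ:lower}, this gives \eqref{EQ:goal}.

In case (b), let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalue of $BA_\gamma$. Then
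\[
 \|v\|_\gamma^2=f^\top BA_\gamma Bf\le\lambda_+f(v),\qquad f(v)=f^\top Bf\ge\lambda_-\|u\|_\gamma^2.
\]
Thus $\|v\|_\gamma^2\|u\|_\gamma^2\le Kf(v)^2$, and \eqref{EQ:goal} follows again.

In case (c), we have $f(u_Q)=\|u_Q\|_\gamma^2$. By \eqref{EQ:f_bound} and \eqref{EQ:lower},
\[
 |f(u_Q-v)|\lesssim\frac{c_0}{\kappa\sqrt n}\|u_Q\|_\gamma\lesssim c_0\|u_Q\|_\gamma^2.
\]
For small $c_0$, we get $f(v)\ge\frac12\|u_Q\|_\gamma^2$ and $\|v\|_\gamma\le\frac32\|u_Q\|_\gamma$, and we conclude as in case (a).
\end{proof}

\begin{corollary}\label{COR:cost}
Let $k\in\{2,3\}$, $\alpha\ge1$, $\beta\ge0$ and $\delta>0$. Suppose that one of the following tasks can be carried out for all $\mesh\in\class(\sigma_0)$, all $\gamma\ge2$ and all $f$.
\begin{enumerate}
\item[(a)] Solve \eqref{EQ:block} with relative error $1/2$ in $\|\cdot\|_\gamma$ at cost $\mathcal O(N^\alpha\log^\beta\gamma)$.
\item[(b)] At the same cost, set up and apply once a symmetric positive definite preconditioner for $A_\gamma$ with condition number $\mathcal O(N^\beta\gamma^{1-\delta})$.
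\item[(c)] Compute the Taylor--Hood velocity in \eqref{EQ:stokes} with any given relative error $\tau<1$ in $\|\cdot\|_\gamma$ at cost $\mathcal O(N^\alpha\log^\beta(\gamma/\tau))$.
\end{enumerate}
Then, for all $M,y,\kappa$ as in Theorem \ref{TH:main} and all $\varepsilon\in(0,1)$, a vector $\tilde x$ with $|M\tilde x-y|\le\varepsilon$ can be computed at cost
\[
 \mathcal O\big(n^{2\alpha}\log^\beta(2n\kappa/\varepsilon)\big).
\]
\end{corollary}
\begin{proof}
Take $\gamma=(2n\kappa/\varepsilon)^C$ with a constant integer $C$. If $C$ is large enough, \eqref{EQ:main} gives a residual of at most $\varepsilon$ in each case. Generating the mesh and the load and evaluating $\tilde x$ costs $\mathcal O(n^2)$, and the assumed algorithm is called once with $N\simeq n^2$.
\end{proof}

\begin{remark}
Nested dissection solves \eqref{EQ:block} exactly at cost $N^{\omega/2+o(1)}$ \cite{LRT79,AY13}. Any exponent $\alpha<\omega/2$ would solve all dense systems with polynomially bounded $\kappa/\varepsilon$ with an exponent below $\omega$. To our knowledge, no such algorithm is known; see \cite{BV21} for the fine-grained complexity of this problem. In particular, a robust multigrid method for $\class(\sigma_0)$ with nearly linear setup and cycle cost would solve dense systems in essentially the time needed to read them. This holds for every choice of smoothers and coarse spaces.
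\end{remark}

\subsection{Low-rank approximation of the inverse}

For scalar elliptic problems, well-separated blocks of the inverse stiffness matrix admit approximations whose rank is polylogarithmic in the accuracy \cite{FMP15}. The same meshes show that this property does not hold for $A_\gamma$ uniformly in $\gamma$. We denote the spectral norm by $\|\cdot\|_2$ and recall that $\|A_\gamma^{-1}\|_2\lesssim1$.

\begin{theorem}\label{TH:rank}
Let $k\in\{2,3\}$ and consider $\mesh(M,y)$ with $M=0\in\IR^{n\times n}$ and $y=0$. Let $E$ be the block of $A_\gamma^{-1}$ whose columns belong to the nodes in the closed top row of cells and whose rows belong to those in the closed bottom row. There is an absolute constant $C$ such that, for $\gamma\ge Cn^6$ and every matrix $E'$ of rank at most $n$,
\[
 \|E-E'\|_2\gtrsim1/n.
\]
\end{theorem}
\begin{proof}
Let $f_j(v)$ be the sum of the fluxes along a fixed simple edge path in the cell $(0,j)$ from the outer boundary to the hole carrying $X_{0j}$. Define $g_j(v)$ likewise in the cell $(n+1,j)$, with the hole carrying $X_{nj}$. These paths have bounded length, so \eqref{EQ:defect} and \eqref{EQ:column} give $|f_j(v)-g_j(v)|\lesssim n^2\|\Div v\|_0$.

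For $z\in\IR^{n+1}$, put $f_z=\sum_jz_jf_j$ and $g_z=\sum_jz_jg_j$. Their coefficient vectors are supported in the top and bottom row, respectively, and have norm $\lesssim|z|$. Since $E'$ has rank at most $n$, we can choose $z$ with $|z|=1$ and $E'f_z=0$.

Let $u=A_\gamma^{-1}f_z$. Lemma \ref{LEM:exact} applies to $z$, and $f_z(v_z)=1$. Hence $\|u\|_\gamma\gtrsim n^{-1/2}$, and
\[
 |g_z(u)-f_z(u)|\lesssim n^{5/2}\gamma^{-1/2}\|u\|_\gamma\lesssim n^3\gamma^{-1/2}\|u\|^2_\gamma.
\]
As $f_z(u)=\|u\|_\gamma^2$, we obtain for large $C$ that
\[
 g_z^\top(E-E')f_z=g_z(u)\ge\tfrac12\|u\|_\gamma^2\gtrsim1/n.\qedhere
\]
\end{proof}

The distance of the two rows is comparable to their diameter. Thus, a well-separated block needs rank $\gtrsim\sqrt N$ already for an accuracy of order $N^{-1/2}$.

\section{A robust preconditioner for higher degrees}\label{SEC:high}

The patches rely on \eqref{EQ:flux}, which ties the flux through an edge to the derivatives at its ends. For $k\ge4$, these quantities are independent, and the problem decouples into local blocks and one graph Laplacian. The underlying splitting of the divergence into vertex values, mean values and a remainder is that of Scott and Vogelius \cite{Vog83,SV85}.

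For a triangle $T$, let $W_T$ be the space of fields in $[\pol_k(T)]^2$ that vanish on $\partial T$, and let $W_T^0$ be its divergence-free subspace. Let $S_T$ be the space of polynomials of degree $k-1$ that vanish at the vertices and have zero mean. We recall from \cite{Vog83} that
\begin{equation}\label{EQ:bubble}
 \Div W_T=S_T.
\end{equation}
Indeed, the inclusion $\subset$ is clear, and $W_T^0=\operatorname{curl}\big((\lambda_1\lambda_2\lambda_3)^2\pol_{k-5}\big)$. Hence the left-hand side has dimension $(k-1)(k-2)-\frac12(k-3)(k-4)=\frac12k(k+1)-4$, which is that of $S_T$.

We describe $v\in V_k$ by four groups of coordinates:
\begin{itemize}
\item for each vertex $a$, the vector $\mathbf d_a$ of the derivatives $d(a,b)$ along interior edges;
\item the vector $\mathbf F$ of the fluxes through the interior edges, each with a fixed orientation;
\item the vector $\mathbf r$ of the moments of $\Div v$ against bases of the spaces $S_T$;
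\item the vector $\mathbf w$ consisting of the values at interior vertices, the tangential means and the moments of orders $1,\dots,k-4$ on interior edges, and the moments of $v$ against bases of the spaces $W_T^0$.
\end{itemize}
The bases are mapped from a reference triangle by the affine and the Piola transformation, respectively. By \eqref{EQ:corner}, there is a matrix $H_a$ that maps $\mathbf d_a$ to the values of $\Div v$ at $a$ in the adjacent triangles. Let $G$ be the signed incidence matrix of triangles and interior edges, so that $G\mathbf F$ lists the integrals of $\Div v$ over the triangles.

\begin{lemma}\label{LEM:decouple}
Let $k\ge4$ and $\mesh\in\class(\sigma)$. The above coordinates are unisolvent for $V_k$, and
\[
 \|v\|_\gamma^2\simeq\sum_a\big(|\mathbf d_a|^2+\gamma|H_a\mathbf d_a|^2\big)+|\mathbf F|^2+\gamma|G\mathbf F|^2+(1+\gamma)|\mathbf r|^2+|\mathbf w|^2.
\]
\end{lemma}
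\begin{proof}
The values and first derivatives at both ends of an interval, together with the moments of order at most $k-4$, are unisolvent for $\pol_k$. Thus the coordinates on vertices and edges correspond bijectively to the traces of $V_k$ on the edges. Two fields with the same trace on $\partial T$ differ by an element of $W_T$. By \eqref{EQ:bubble}, the two kinds of moments on $T$ are unisolvent for $W_T$. This proves the first claim.

The restriction $v|_T$ depends only on the coordinates attached to $T$, its edges and its vertices. Up to translations, the triangles allowed in $\class(\sigma)$ form a compact family. Hence $\|v\|_0^2$ is equivalent to the sum of the squares of all coordinates, and by \eqref{EQ:friedrichs} so is $\|\nabla v\|_0^2$. Finally, a polynomial of degree $k-1$ on $T$ is determined by its vertex values, its integral and its moments against $S_T$. Therefore
\[
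 \|\Div v\|_0^2\simeq\sum_a|H_a\mathbf d_a|^2+|G\mathbf F|^2+|\mathbf r|^2.\qedhere
\]
\end{proof}

We use the following result of Kyng and Sachdeva \cite{KS16}. For the Laplacian $\mathcal L$ of a connected weighted graph with $m$ edges, a randomized algorithm computes at cost $\mathcal O(m\log^3m)$ a Cholesky factorization with $\mathcal O(m\log^3m)$ entries of a matrix $\tilde{\mathcal L}$ that satisfies $\frac12\mathcal L\preceq\tilde{\mathcal L}\preceq\frac32\mathcal L$. These assertions hold with high probability.

\begin{theorem}\label{TH:high}
Let $k\ge4$, $\mesh\in\class(\sigma)$ with $N\ge2$, and $\gamma\ge2$. There is a randomized construction of a symmetric positive definite preconditioner $B$ such that, with high probability, the condition number of $BA_\gamma$ is $\lesssim1$, and $B$ is set up and applied at cost $\mathcal O(N\log^3N\,\log\gamma)$.
\end{theorem}
\begin{proof}
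The matrix that maps the new coordinates to the Lagrange coefficients has $\mathcal O(N)$ entries and is assembled triangle by triangle. By Lemma \ref{LEM:decouple}, it suffices to invert each diagonal block up to a constant factor. The blocks $I+\gamma H_a^\top H_a$ have bounded size and are inverted exactly, whatever the singular values of $H_a$ are. The blocks for $\mathbf r$ and $\mathbf w$ are multiples of the identity.

For the remaining block, the Woodbury identity gives
\[
 S:=(I+\gamma G^\top G)^{-1}=I-G^\top L^{-1}G,\qquad L=\gamma^{-1}I+GG^\top.
\]
Here $GG^\top$ is the Laplacian of the dual graph. Its degree is at most three, so $\|G\|_2^2\le6$ and $S\succeq(1+6\gamma)^{-1}I$.

Join an additional vertex to all vertices of the dual graph with weight $\gamma^{-1}$, and let $\mathcal L$ be the resulting Laplacian. Then $L^{-1}=J^\top\mathcal L^+J$, where $\mathcal L^+$ is the pseudoinverse and $J$ appends to a vector minus the sum of its entries. Hence $C_0=\frac12J^\top\tilde{\mathcal L}^+J$ satisfies $\frac13L^{-1}\preceq C_0\preceq L^{-1}$. Performing $\nu$ Richardson steps with $C_0$ amounts to applying the symmetric matrix $C_\nu=(I-(I-C_0L)^\nu)L^{-1}$, and
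\[
 0\preceq L^{-1}-C_\nu\preceq(2/3)^\nu L^{-1}.
\]
We choose $\nu=\mathcal O(\log\gamma)$ with $(2/3)^\nu\le(1+6\gamma)^{-1}$. Since $G^\top L^{-1}G\preceq I$, we conclude that
\[
 S\preceq I-G^\top C_\nu G\preceq S+(1+6\gamma)^{-1}I\preceq2S.
\]
Thus $I-G^\top C_\nu G$ is the required approximate inverse, and it has the stated cost.
\end{proof}

In particular, for $k\ge4$ a bounded number of preconditioned conjugate gradient steps carries out task (a) of Corollary \ref{COR:cost} at nearly linear cost.

\section{Conclusions}

On the mesh class $\class(\sigma_0)$, the grad-div stabilized velocity block has a robust solver of nearly linear cost for every degree at least four. For degrees two and three, such a solver cannot exist unless dense linear systems can be solved in nearly quadratic time, and a robust low-rank compression of the inverse does not exist at all. Since $\class(\sigma_0)$ consists of shape-regular, quasi-uniform meshes, these obstructions apply to every method intended for general meshes. Our reduction uses a growing number of holes and values of $\gamma$ that are polynomially large in $n\kappa/\varepsilon$. It does not decide the question for refinements of one fixed polygon, and we have not treated tetrahedral meshes.

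\end{document}
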